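\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ra}{\rightarrow}
\newcommand{\cc}{{\mathcal N}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\title[Autostackability without rewriting systems]
{An autostackable group of type $F$ with no finite complete rewriting system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an autostackable group with a finite three-dimensional
classifying space such that no group quasi-isometric to it has a finite
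complete rewriting system or is automatic. The obstruction is a finiteness
property of the second homology of finite covers of neighborhoods of infinity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Several solutions of the word problem proceed by local simplification.
A finite complete rewriting system replaces subwords until an irreducible word
remains, and Cannon's algorithm for almost convex groups~\cite{cannon} pushes
edges of the Cayley graph toward the identity. Brittenham and
Hermiller~\cite{bh} showed that both are instances of one structure on the
Cayley graph, a bounded flow function. With Holt~\cite{bhh} they then studied
flows that a finite state automaton can compute. In this paper we show that
such a flow need not be replaceable by a rewriting system, even when the group
has a finite classifying space.

Let $A$ be a finite inverse-closed generating set of a group $G$. A
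prefix-closed set $\cc\subset A^*$ of normal forms determines a maximal tree
in the Cayley graph. We identify each vertex with its normal form.

\begin{definition}[\cite{bh,bhh}]\label{def:auto}
The group $G$ is {\em stackable} if, for some $A$ and $\cc$, there is a
function $\phi:\cc\times A\ra A^*$ with finite image such that:
\begin{itemize}
\item[(1)] $\phi(y,a)$ represents $a$, and is the letter $a$ when the edge
at $y$ labeled $a$ lies in the tree;
\item[(2)] the directed edges outside the tree have a well-founded partial
order in which the edge at $y$ labeled $a$ exceeds every non-tree edge on the
path from $y$ labeled $\phi(y,a)$.
\end{itemize}
It is {\em autostackable} if, in addition, the language
$\{y\in\cc\mid\phi(y,a)=w\}$ is regular for all $a\in A$ and $w\in A^*$.
\end{definition}

Every group with a finite complete rewriting system is
autostackable~\cite{bhh}. The converse fails: Brittenham, Hermiller and
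Johnson~\cite{bhj} showed that Stallings' group is autostackable, and this
group is not of type $FP_3$. Their example leaves open whether finiteness
properties account for the whole difference.

The literature provides the following tests. A group with a finite complete
rewriting system has solvable word problem. It has a regular set of normal
forms, which is a further restriction by work of Bodart~\cite{bodart}. It is
tame combable~\cite{hm97,mt}. Finally, it has type $F_\infty$, by work of
Anick, Squier, Groves and Brown~\cite{anick,squier,groves,brown}. An
autostackable group passes the first three tests~\cite{bh,bhh,bhtame}, so an
autostackable group of type $F$ passes all four. Our main result is the
following.

\smallskip

\noindent{\bf Theorem~\ref{thm:main}.} {\em
There is an autostackable group $G$ with a finite three-dimensional
classifying space such that, for every $m\ge 0$, no group quasi-isometric to
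the free product of $G$ with a free group of rank $m$ has a finite complete
rewriting system. No such group is automatic or CAT(0).}

\smallskip

The free factor is included because Gray and Linton~\cite{gl} construct
rewriting systems for many groups after a stabilization of this kind. The group
$G$ is a Bestvina--Brady group. In particular it is a normal subgroup, with
infinite cyclic quotient, of a right-angled Artin group, and right-angled
Artin groups do have finite complete rewriting systems~\cite{hm95}.

To prove Theorem~\ref{thm:main} we need a fifth test. Let $X$ be the universal
cover of a finite classifying space. For a finite set $C$ of vertices, let
$X_C$ be the union of the closed cells with no vertex in $C$. Since $X$ is
contractible, $X_C$ has finitely generated homology. Nothing similar is
automatic for its covering spaces. In Section~\ref{sec:tame} we show that a
rewriting system controls these as well.

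\smallskip

\noindent{\bf Theorem~\ref{thm:obstruction}.} {\em
Suppose that $G$ has type $F$ and is quasi-isometric to a group with a finite
complete rewriting system. Then for every finite set $C$, every finite cover
of $X_C$ has finite dimensional second homology over every field.}

\smallskip

The proof uses the ordering of relators and critical pairs that underlies the
resolutions of Anick and Squier. The point is that deleting finitely many cells
disturbs this ordering in only finitely many places, and the ordering lifts to
covers. The conclusion is a homological consequence of the inward tameness
studied by Guilbault~\cite{guilbault}. It lies one dimension above tame
combability, which concerns finite generation of $\pi_1(X_C)$~\cite{mt}.

In Section~\ref{sec:flows} we introduce flows relative to a subgroup, and prove
in Theorem~\ref{thm:hnn} that they can be combined in HNN extensions. The
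method goes back to Hermiller and Mart\'inez-P\'erez~\cite{hmp} and to
Brittenham, Hermiller and Susse~\cite{bhs}. We need a version in which the
subgroup is not required to be finitely presented and is allowed to contain
stable letters. In Section~\ref{sec:example} we construct $G$, apply
Theorem~\ref{thm:hnn} twice, and exhibit a double cover of the complement of
one vertex whose second homology modulo $3$ is infinite dimensional.

Two stronger statements remain out of reach. We do not know whether the example
can be made almost convex. Nor do we settle Otto's question whether every
automatic group has a finite complete rewriting system~\cite{rta};
Proposition~\ref{prop:combable} shows that our obstruction cannot do so.

\section{Notation}\label{sec:notation}

A {\em finite complete rewriting system} for a group $\Gamma$ is a finite
monoid presentation $(A,R)$, with rules written $u\ra v$, for which there is no
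infinite sequence of rewritings and each $g\in\Gamma$ is represented by exactly
one irreducible word $y_g$. We may and do assume that the left side of one rule
is never a subword of the left side of another; see~\cite[p.~56]{sims}. All
other generating sets in this paper are finite inverse-closed sets of
nontrivial group elements.

A {\em model} for a group $G$ is a contractible, locally finite complex $X$ of
convex polytopes with a free, cocompact, cellular action of $G$. A group has
{\em type $F$} if and only if it has a model. We give $X$ an invariant path
metric. By cocompactness $X$ is {\em uniformly contractible}: for every $r$
there is an $r'$ such that each ball of radius $r$ can be contracted inside the
concentric ball of radius $r'$. We use the notation $X_C$ of
Section~\ref{sec:intro} for any cell complex. A {\em finite cover} is a covering
space with finite fibers; it need not be connected.

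For a finite flag complex $L$, let $\Art(L)$ be the right-angled Artin group
generated by the vertices of $L$, with adjacent vertices commuting. Let
$\chi:\Art(L)\ra\Z$ send every vertex to $1$, and let $\BB(L)$ be its kernel.
Let $\Omega(L)$ be the universal cover of the Salvetti complex. This is a
CAT(0) cube complex with vertex set $\Art(L)$, and $\chi$ extends to a function
$\Omega(L)\ra\R$ that is affine on cubes. For a full subcomplex $M\subset L$ we
regard $\Art(M)$, $\BB(M)$ and $\Omega(M)$ as subobjects of $\Art(L)$, $\BB(L)$
and $\Omega(L)$. We use two results of Bestvina and Brady~\cite{bb}. If $M$ is
connected, then $\BB(M)$ is finitely generated. If $L$ is contractible, then the
level set $\chi^{-1}(0)\subset\Omega(L)$ is a model for $\BB(L)$, of the same
dimension as $L$.

\section{Rewriting systems and covers of neighborhoods of infinity}
\label{sec:tame}

Throughout this section homology has coefficients in an arbitrary field.

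\begin{definition}\label{def:tame}
A model $X$ is {\em $H_2$-tame} if $H_2(Z)$ is finite dimensional for every
field, every finite set $C$ of vertices, and every finite cover $Z$ of $X_C$.
\end{definition}

It is enough to control the cycles that lie far from $C$.

\begin{lemma}\label{lem:far}
Let $Z$ be a finite cover of $X_C$, let $C'\supset C$ be finite, and let $Z'$ be
the preimage in $Z$ of the $2$-skeleton of $X_{C'}$. If the image of
$H_2(Z')\ra H_2(Z)$ is finite dimensional, then so is $H_2(Z)$.
\end{lemma}

\begin{proof}
Only finitely many $2$-cells of $Z$ lie outside $Z'$. So the cellular
$2$-cycles of $Z'$ have finite codimension in those of $Z$.
\end{proof}

Let $(A,R)$ be a finite complete rewriting system for $\Gamma$, and let $Y$ be
the Cayley complex of this presentation. Its vertices are the elements of
$\Gamma$. It has an edge $(g,a)$ from $g$ to $ga$ for each $a\in A$, and a
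$2$-cell $(g,u\ra v)$ for each rule, bounded by the paths from $g$ labeled $u$
and $v$. The complex $Y$ is simply connected and locally finite. If $\widehat Y$
covers a subcomplex of $Y$, call a $2$-cycle in $\widehat Y$
{\em $\kappa$-small} if its support projects into the $\kappa$-neighborhood of a
vertex.

\begin{proposition}\label{prop:cycles}
There is a constant $\kappa$ with the following property. For every finite set
$D\subset\Gamma$ and every finite cover $\widehat Y$ of $Y_D$, the
$\kappa$-small cycles span a subspace of finite codimension in
$H_2(\widehat Y)$.
\end{proposition}

\begin{proof}
For words $x,x'\in A^*$, write $x\prec x'$ if $x$ is obtained from $x'$ by a
nonempty sequence of steps, each of which is a rewriting or the deletion of the
last letter. This is a well-founded strict partial order. Indeed, an infinite
sequence of steps would contain infinitely many rewritings, and restoring the
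deleted letters would give an infinite rewriting sequence. For all $g\in\Gamma$
and all words $x,x'$ we have
\begin{equation}\label{eq:order}
y_{gx}\,x'\ \preceq\ y_g\,x\,x'.
\end{equation}
Assign to the edge $e=(g,a)$ the word $W(e):=y_ga$, and to the cell
$\sigma=(g,u\ra v)$ the word $W(\sigma):=y_gu$. Let $u^-$ denote $u$ without its
last letter. Call $\sigma$ {\em primary} if $y_gu^-$ is irreducible.

\smallskip

\noindent{\em Step 1: no nonzero cycle of $\widehat Y$ is supported on lifts of
primary cells.}

Let $\sigma=(g,u\ra v)$ be primary, and let $e_\sigma$ be the last edge of the
path from $g$ labeled $u$. Then $W(e_\sigma)=W(\sigma)$. By~\eqref{eq:order},
every other edge $e$ in the boundary of $\sigma$ has $W(e)\prec W(\sigma)$. In
particular the boundary of $\sigma$ traverses $e_\sigma$ exactly once. The word
$W(\sigma)$ also determines $\sigma$, since of two suffixes of a word one is a
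subword of the other.

Suppose that a nonzero cycle is supported on lifts of primary cells. Choose
$\hat\sigma$ in its support with $W(\sigma)$ maximal. The lift of $e_\sigma$ in
the boundary of $\hat\sigma$ must lie in the boundary of a second cell
$\hat\sigma'$ of the support. Then
$W(\sigma)=W(e_\sigma)\preceq W(\sigma')$, and so $\sigma'=\sigma$ by
maximality. But distinct lifts of $\sigma$ contain distinct lifts of $e_\sigma$.
This is a contradiction.

\smallskip

\noindent{\em Step 2: a cell that is not primary is the leading term of a small
cycle.}

Let $\sigma=(g,u\ra v)$ be a cell that is not primary. The word $y_gu^-$
contains the left side of a rule $u'\ra v'$, while $y_g$ and $u^-$ do not. Hence
there are $h\in\Gamma$ and nonempty words $p,q,q'$ with
$$
y_g=y_hp,\qquad u=qq',\qquad u'=pq .
$$
The word $pu=u'q'$ rewrites to $pv$ and to $v'q'$. Continue each of these to a
rewriting sequence ending in the irreducible form of $pu$. There are only
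finitely many overlaps of two rules, and we fix such a pair of sequences for
each of them.

Read all words in the two sequences as paths starting at $h$. A step
$xu''x'\ra xv''x'$ determines the cell $(hx,u''\ra v'')$, whose boundary is the
difference of the two paths. The cells of the first sequence, minus those of
the second, therefore form a cycle. The first step of the first sequence
contributes $\sigma$. The first step of the second contributes a cell with word
$y_hu'=y_gq\prec W(\sigma)$. A later step contributes a cell with word
$$
y_{hx}u''\ \preceq\ y_hxu''x'\ \prec\ y_hpu=W(\sigma).
$$
All of these paths and cells lie within a distance $\kappa$ of $g$, where
$\kappa$ depends only on the rewriting system.

Call a $2$-cell $(g,u\ra v)$ of $Y_D$ {\em near} if $g$ is within distance
$\kappa$ of $D$. If $\sigma$ is not near, then the paths and cells above lie in
$Y_D$. Given a lift $\hat\sigma$, lift the path $pu$ so that its subpath $u$
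runs along $\hat\sigma$, and then lift both rewriting sequences step by step.
This gives a $\kappa$-small cycle in $\widehat Y$ consisting of $\hat\sigma$ and
lifts of cells with smaller words.

\smallskip

By Step 2 and induction along $\prec$, every cycle in $\widehat Y$ is congruent,
modulo $\kappa$-small cycles, to a cycle supported on lifts of primary cells
and near cells. By Step 1, such a cycle is determined by its coefficients on
the lifts of near cells. There are finitely many of these.
\end{proof}

\begin{theorem}\label{thm:obstruction}
Let $X$ be a model for a group $G$. If $G$ is quasi-isometric to a group with a
finite complete rewriting system, then $X$ is $H_2$-tame.
\end{theorem}

\begin{proof}
Let $\Gamma$ be that group, and let $Y$ and $\kappa$ be as above. Both $X$ and
$Y$ are simply connected and cocompact. So a pair of quasi-inverse
quasi-isometries between their vertex sets extends to cellular maps
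$f:X^{(2)}\ra Y$ and $f':Y\ra X$ that send cells to sets of uniformly bounded
diameter. By uniform contractibility, $f'\circ f$ is homotopic in $X$ to the
inclusion of $X^{(2)}$, by a homotopy whose tracks have uniformly bounded
diameter.

Let $Z$ be a finite cover of $X_C$. Choose a finite set $D\subset\Gamma$ so
large that $f'(Y_D)\subset X_C$ and that, for each vertex of $Y$, the image
under $f'$ of the part of $Y_D$ within distance $\kappa$ of that vertex can be
contracted inside $X_C$. Let $\widehat Y\ra Y_D$ be the pullback of $Z$, and let
$\hat f':\widehat Y\ra Z$ be the map covering $f'$. Lifting the contractions
shows that $\hat f'$ sends every $\kappa$-small cycle to zero in $H_2(Z)$. By
Proposition~\ref{prop:cycles}, the image of $H_2(\widehat Y)$ in $H_2(Z)$ is
finite dimensional.

Now choose a finite set $C'\supset C$ so large that $f$ maps the $2$-skeleton of
$X_{C'}$ into $Y_D$ and the homotopy keeps this $2$-skeleton inside $X_C$. Let
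$Z'$ be its preimage in $Z$. Lifting the homotopy, we see that the inclusion
$Z'\ra Z$ is homotopic to a map covering $f'\circ f$. Such a map factors through
the pullback $\widehat Y$. Lemma~\ref{lem:far} completes the proof.
\end{proof}

Nonpositive curvature gives the same conclusion by a standard argument. Call $G$
{\em quasigeodesically combable} if there are a constant $\lambda$, integers
$\ell_g$, and maps $\gamma_g:\N\ra G$ for $g\in G$, such that $\gamma_g(0)=1$,
$\gamma_g(t)=g$ for $t\ge\ell_g$, and
$$
d(\gamma_g(t),\gamma_h(t'))\le\lambda\,(d(g,h)+|t-t'|),\qquad
d(1,\gamma_g(t))\ge\lambda^{-1}\min(t,\ell_g)-\lambda .
$$
This property is a quasi-isometry invariant. It holds for CAT(0) groups and for
automatic groups~\cite[Chapter~3]{echlpt}.

\begin{proposition}\label{prop:combable}
Every model for a quasigeodesically combable group is $H_2$-tame.
\end{proposition}

\begin{proof}
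Fix a point $x_0$ of the model $X$. For each $x\in X$ choose a group element
$g(x)$ with $g(x)x_0$ at uniformly bounded distance from $x$. Using uniform
contractibility, construct cell by cell a continuous map
$\Psi:X\times[0,\infty)\ra X$ such that $\Psi(x,t)$ is at uniformly bounded
distance from $\gamma_{g(x)}(\lfloor t\rfloor)x_0$.

Let $Z$ be a finite cover of $X_C$. For large $T$ and a large finite set $C'$ we
have $\Psi(X_{C'}\times[T,\infty))\subset X_C$. Let $Q$ be a finite subcomplex of
$X_{C'}$. For large $t$, the map $\Psi(\cdot,t)$ moves the points of $Q$ a
distance bounded independently of $Q$. If $C'$ was chosen large enough, this map
is therefore homotopic to the inclusion of $Q$ inside $X_C$. So the inclusion of
$Q$ is homotopic in $X_C$ to $\Psi(\cdot,T)$, whose image lies in a finite
subcomplex of $X_C$ independent of $Q$. Lift these homotopies to $Z$ and apply
Lemma~\ref{lem:far}.
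\end{proof}

\section{Flow functions relative to a subgroup}\label{sec:flows}

Let $H$ be a subgroup of a group $G$ generated by $A$. Suppose that
$\cc\subset A^*$ is prefix-closed and contains exactly one representative of
each coset $Hg$. Every vertex $g$ of the Cayley graph can be written uniquely as
$hy$ with $h\in H$ and $y\in\cc$. We say that the edge at $g$ labeled $a$ has
{\em type} $(y,a)$. The type $(y,a)$ is {\em fixed} if
\begin{itemize}
\item $ya\in\cc$, or
\item $y$ ends with the letter $a^{-1}$, or
\item $y$ is empty and $a\in H$.
\end{itemize}

\begin{definition}\label{def:relative}
A {\em regular flow} for the pair $(G,H)$ consists of $A$ and $\cc$ as above, a
function $\phi:\cc\times A\ra A^*$ with finite image, and a function $\rk$ from
the types that are not fixed to a well-ordered set, such that:
\begin{itemize}
\item[(R1)] $\phi(y,a)$ represents $a$, and is the letter $a$ when $(y,a)$ is
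fixed;
\item[(R2)] if $(y,a)$ is not fixed, then each edge on the path from $y$ labeled
$\phi(y,a)$ has a type that is either fixed or of smaller rank;
\item[(R3)] $\cc$ and all of the languages $\{y\in\cc\mid\phi(y,a)=w\}$ are
regular.
\end{itemize}
\end{definition}

A regular flow for $(G,1)$ makes $G$ autostackable. If $G$ is finitely
generated, then $(G,G)$ has a regular flow, in which $\cc$ contains only the
empty word and every type is fixed.

The generating set of a regular flow can be enlarged. Keep $\cc$, and for each
new letter $b$ choose one word over the old letters that represents $b$. Use
this word as $\phi(y,b)$ whenever $(y,b)$ is not fixed, and give these types a
rank larger than all of the old ranks.

\begin{theorem}\label{thm:hnn}
Let $E_1,\dots,E_m$ and $H$ be subgroups of $G$ such that each $(G,E_i)$ and
$(G,H)$ has a regular flow. Let $\theta_i$ be an automorphism of $E_i$, and let
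$$
G':=\langle G,t_1,\dots,t_m\mid t_iet_i^{-1}=\theta_i(e)
\text{ for } e\in E_i\rangle .
$$
Let $I\subset\{1,\dots,m\}$ be a set of indices with $E_i\le H$ for all
$i\in I$, and let $H':=\langle H,\ t_i\ (i\in I)\rangle$. Then $(G',H')$ has a
regular flow.
\end{theorem}

\begin{proof}
We may assume that the given flows use a common generating set $A$. Denote them
by $(\cc_i,\phi_i,\rk_i)$, with $i=0$ for the pair $(G,H)$. We use the
generating set $A\cup\{t_1^{\pm1},\dots,t_m^{\pm1}\}$ for $G'$.

\smallskip

\noindent{\em Coset representatives.}
By the normal form theorem for HNN extensions~\cite[Section~IV.2]{ls}, each
element of $G'$ has a unique expression
$$
g_0\,t_{i_1}^{\epsilon_1}y_1\cdots t_{i_k}^{\epsilon_k}y_k
$$
with $g_0\in G$, $\epsilon_j=\pm1$ and $y_j\in\cc_{i_j}$, in which no stable
letter is adjacent to its inverse. Let $\cc'$ be the set of words
\begin{equation}\label{eq:nf}
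u=y_0\,t_{i_1}^{\epsilon_1}y_1\cdots t_{i_k}^{\epsilon_k}y_k
\end{equation}
of this form with $y_0\in\cc_0$, subject to the condition that $i_1\notin I$ if
$k\ge1$ and $y_0$ is empty. This language is regular and prefix-closed.

Every coset of $H'$ has a representative in $\cc'$. To find one, write
$g_0=hy_0$ with $h\in H$ and discard $h$. If $y_0$ is empty and $i_1\in I$,
discard $t_{i_1}^{\epsilon_1}$ as well and use induction on $k$.

To see that the representative is unique, let $u,u'\in\cc'$ and $h'\in H'$
satisfy $u'=h'u$ in $G'$. Since $E_i\le H$ for $i\in I$, the element $h'$ has an
expression
$$
h_0t_{j_1}^{\delta_1}h_1\cdots t_{j_l}^{\delta_l}h_l
$$
that is reduced in the sense of Britton's lemma, with all $h_s\in H$ and all
$j_s\in I$. In particular $H'\cap G=H$. If $l=0$, then $u=u'$ by uniqueness of
normal forms. Suppose that $l\ge1$. A cancellation between $t_{j_l}$ and the
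first stable letter of $u$ would require $i_1=j_l\in I$ and
$h_ly_0\in E_{j_l}\le H$, so that $y_0$ would be empty. This is excluded. Hence
the product $h'u$ is reduced, and its normal form begins with an element of
$h_0E_{j_1}\subset H$ followed by $t_{j_1}^{\delta_1}$. This contradicts
$u'\in\cc'$.

Call $k$ the {\em depth} of the word~\eqref{eq:nf}, and of each vertex in the
coset $H'u$. Suppose that $k\ge1$, and write $u=py_k$, so that $p$ ends with a
stable letter $t_i^\epsilon$. Let $x\in G$, and write $x=ey'$ with $e\in E_i$
and $y'\in\cc_i$. We claim:
\begin{itemize}
\item[($*$)] The representative of $H'px$ is $p'y'$, where $p'$ has depth $k$
and ends with $t_i^\epsilon$.
\end{itemize}
Indeed, moving $e$ to the left puts $pey'$ in normal form without changing the
sequence of stable letters. It replaces $y_0$ by an element of $y_0E_{i_1}$. If
$i_1\in I$, then $y_0\notin H$ and $E_{i_1}\le H$, so this element is again
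outside $H$. This proves~($*$). In particular depth is constant on each left
coset of $G$.

\smallskip

\noindent{\em The flow.}
Every type $(u,t_j^{\pm1})$ is fixed: either $ut_j^{\pm1}\in\cc'$, or $u$ ends
with $t_j^{\mp1}$, or $u$ is empty and $j\in I$. Now let $a\in A$, and let $u$
be as in~\eqref{eq:nf}. Put $i=i_k$ if $k\ge1$, and $i=0$ otherwise.

Call $(u,a)$ {\em exceptional} if $k\ge1$, the word $y_k$ is empty, and
$a\in E_i$. In this case $u$ ends with a letter $t_i^\epsilon$. Having chosen
once and for all a word $w_{i,\epsilon,a}\in A^*$ that represents
$t_i^\epsilon at_i^{-\epsilon}\in E_i$, we set
$$
\phi'(u,a):=t_i^{-\epsilon}\,w_{i,\epsilon,a}\,t_i^{\epsilon},
\qquad \rk'(u,a):=(k,0).
$$
If $(u,a)$ is not exceptional, then it is fixed exactly when $(y_k,a)$ is fixed
for the $i$th flow. We set $\phi'(u,a):=\phi_i(y_k,a)$. When the type is not
fixed we set $\rk'(u,a):=(k,1+\rk_i(y_k,a))$. Here we regard the given ranks as
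ordinals, and we order pairs lexicographically.

Property (R1) is clear. The value of $\phi'(u,a)$ depends only on $a$, on the
last stable letter of $u$, and on regular conditions on $y_k$. This gives (R3).

For (R2), first let $(u,a)$ be exceptional. The path labeled $\phi'(u,a)$
consists of two fixed edges and some edges of depth $k-1$, so (R2) holds. Next
let $(u,a)$ be neither exceptional nor fixed. The path labeled $\phi'(u,a)$ is a
translate of the path in $G$ from $y_k$ labeled $\phi_i(y_k,a)$. By~($*$), or
directly if $k=0$, an edge of type $(y',a')$ on the latter path corresponds to
an edge of depth $k$ and type $(p'y',a')$ on the former. If $(y',a')$ is fixed,
then $(p'y',a')$ is fixed or exceptional. Otherwise
$\rk_i(y',a')<\rk_i(y_k,a)$. In each case (R2) holds.
\end{proof}

\begin{corollary}\label{cor:artin}
Let $L$ be a finite flag complex. Then $(\Art(L),1)$ has a regular flow, and so
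does $(\Art(L),\BB(M))$ for every nonempty connected full subcomplex
$M\subset L$.
\end{corollary}

\begin{proof}
We first show, by induction on the number of vertices of $L$, that if $M$ is any
full subcomplex and $(\Art(M),H)$ has a regular flow, then so does
$(\Art(L),H)$. If $M\ne L$, choose a vertex $v\notin M$. Let $L'$ be the full
subcomplex on the other vertices, and let $\Lambda$ be the link of $v$. Then
$\Art(L)$ is the HNN extension of $\Art(L')$ along the identity of
$\Art(\Lambda)$. By induction both $(\Art(L'),H)$ and
$(\Art(L'),\Art(\Lambda))$ have regular flows, and Theorem~\ref{thm:hnn} applies
with $I=\emptyset$.

Taking $M$ empty gives the first assertion. If $M$ is nonempty and connected,
then $\BB(M)$ is finitely generated and $\Art(M)=\BB(M)\rtimes\Z$. So
Theorem~\ref{thm:hnn}, with $G=E_1=H=\BB(M)$ and $I=\emptyset$, gives a regular
flow for $(\Art(M),\BB(M))$.
\end{proof}

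The following familiar splitting will let us apply Theorem~\ref{thm:hnn} to
Bestvina--Brady groups.

\begin{lemma}\label{lem:split}
Let $L$ be obtained from a flag complex $L'$ by attaching cones
$v_i*\Lambda_i$ on nonempty full subcomplexes $\Lambda_1,\dots,\Lambda_m$. Choose
a vertex $w_i$ of $\Lambda_i$. Then $\BB(L)$ is the HNN extension of $\BB(L')$
with stable letters $t_i:=w_iv_i^{-1}$, in which $t_i$ acts on $\BB(\Lambda_i)$
as conjugation by $w_i$.
\end{lemma}

\begin{proof}
The group $\Art(L)$ is the HNN extension of $\Art(L')$ in which $t_i$ acts on
$\Art(\Lambda_i)$ as conjugation by $w_i$. The map $\chi$ vanishes on each $t_i$
and is onto on each vertex and edge group. So $\BB(L)$ acts on the Bass--Serre
tree with the same quotient graph as $\Art(L)$, and its vertex and edge groups
are $\BB(L')$ and the $\BB(\Lambda_i)$.
\end{proof}

\section{The example}\label{sec:example}

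\subsection{A contractible flag complex}\label{subsec:complex}

Let $P_2$ be a M\"obius band with core circle $S_1$ and boundary circle $S_2$.
Orient the circles so that $S_2$ is homotopic to twice $S_1$. Attach an annulus
$P_1$ along its boundary to $S_1$ and $S_2$, in such a way that these oriented
circles are homotopic in $P_1$. The resulting space
$$
K_0:=P_1\cup P_2,\qquad P_1\cap P_2=S_1\sqcup S_2,
$$
is the mapping torus of a degree two map of the circle. Thus
$\pi_1(K_0)=BS(1,2)$, and $K_0$ has the integral homology of a circle.
Triangulate $K_0$ with the $P_j$ and $S_i$ as subcomplexes, and pass to the
barycentric subdivision. Then $K_0$ is flag and these subcomplexes are full.

We add five vertices $c,s_1,s_2,r_1,r_2$ in three stages:
\begin{align*}
L_0&:=c*K_0,\\
L_1&:=L_0\cup(s_1*S_1)\cup(s_2*S_2),\\
L&:=L_1\cup(r_1*\Sigma_1)\cup(r_2*\Sigma_2),
\end{align*}
where
$$
\Sigma_j:=(s_1*S_1)\cup P_j\cup(s_2*S_2).
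$$
Each cone is attached along a connected full subcomplex, so all of these
complexes are flag, and $L$ has dimension $3$. The link of $c$ in $L$ is $K_0$.
The full subcomplex on the vertices other than $c$ is
$$
K:=(r_1*\Sigma_1)\cup(r_2*\Sigma_2).
$$

\begin{lemma}\label{lem:complex}
The complex $K$ is homotopy equivalent to a circle, the inclusion $K_0\ra K$ is
an isomorphism on homology, and $L$ is contractible. Let $\widehat K$ be the
connected double cover of $K$, and let $\widehat K_0$ be the preimage of $K_0$.
Then $\widehat K_0$ is connected, and
$H_1(\widehat K_0;\F_3)\ra H_1(\widehat K;\F_3)$ is not injective.
\end{lemma}

\begin{proof}
The complex $K$ is a union of two cones that meet in the disjoint union of the
cones $s_1*S_1$ and $s_2*S_2$. So it is homotopy equivalent to a circle. A loop
that runs from $S_1$ to $S_2$ in $P_1$ and returns in $P_2$ generates both
$H_1(K_0)$ and $\pi_1(K)$. Therefore $K_0\ra K$ is a homology isomorphism and is
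onto on fundamental groups. It follows that $L=K\cup(c*K_0)$ is acyclic and
simply connected, and that $\widehat K_0$ is connected.

The group $\pi_1(\widehat K_0)$ is the unique subgroup of index two in
$BS(1,2)=\Z[\frac12]\rtimes\Z$. This subgroup is $BS(1,4)$, with abelianization
$\Z\oplus\Z/3$. So $H_1(\widehat K_0;\F_3)$ has dimension two, whereas
$H_1(\widehat K;\F_3)$ has dimension one.
\end{proof}

From now on let $G:=\BB(L)$, and let $X:=\chi^{-1}(0)\subset\Omega(L)$. Since
$L$ is contractible, $X$ is a three-dimensional model for $G$.

\subsection{A regular flow}\label{subsec:flow}

\begin{proposition}\label{prop:auto}
The group $G$ is autostackable.
\end{proposition}

\begin{proof}
The map $x\mapsto xc^{-\chi(x)}$ is an isomorphism from $\Art(K_0)$ to
$\BB(L_0)$, and it is the identity on $\BB(K_0)$. By
Corollary~\ref{cor:artin}, the group $\BB(L_0)$ has regular flows relative to
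each of the subgroups
$$
1,\quad \BB(S_1),\quad \BB(S_2),\quad \BB(P_1),\quad \BB(P_2).
$$

By Lemma~\ref{lem:split}, $\BB(L_1)$ is an HNN extension of $\BB(L_0)$ along
automorphisms of $\BB(S_1)$ and $\BB(S_2)$, with stable letters $t_1$ and $t_2$.
The same lemma applied to $P_j\subset\Sigma_j$ shows that
$$
\BB(\Sigma_j)=\langle \BB(P_j),t_1,t_2\rangle .
$$
Both $\BB(S_1)$ and $\BB(S_2)$ lie in $\BB(P_j)$. So Theorem~\ref{thm:hnn}, with
$H=\BB(P_j)$ and $I=\{1,2\}$, gives a regular flow for
$(\BB(L_1),\BB(\Sigma_j))$. With $H=1$ and $I=\emptyset$ it gives one for
$(\BB(L_1),1)$.

Finally, by Lemma~\ref{lem:split}, $G$ is an HNN extension of $\BB(L_1)$ along
automorphisms of $\BB(\Sigma_1)$ and $\BB(\Sigma_2)$. Theorem~\ref{thm:hnn},
with $H=1$ and $I=\emptyset$, gives a regular flow for $(G,1)$.
\end{proof}

\subsection{A double cover with large second homology}\label{subsec:cover}

Let $o\in X$ be the identity vertex. Radial projection from $o$ in each polytope
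is a deformation retraction of $X\setminus\{o\}$ onto $X_{\{o\}}$, so we may work
with the former space. The cycles below are built from the shadows, in the sense
of~\cite{bb}, that the vertices $c,c^2,c^3,\dots$ of $\Omega(L)$ cast on $X$.

\begin{proposition}\label{prop:cover}
There is a double cover $Z$ of $X\setminus\{o\}$ for which $H_2(Z;\F_3)$ is
infinite dimensional.
\end{proposition}

\begin{proof}
\noindent{\em The cover.}
Let $U$ be a small conical open neighborhood of $o$ in $X$. A point of $U$ has
real coordinates $x_u$, indexed by the vertices $u$ of a simplex of $L$, with
$\sum x_u=0$. Unless the point is $o$, some coordinate other than $x_c$ is
nonzero. So there is a continuous map
$$
\nu:U\setminus\{o\}\ra K,\qquad
\nu(x):=\frac{\sum_{u\ne c}|x_u|\,u}{\sum_{u\ne c}|x_u|}.
$$
Since $X$ and $U$ are contractible, the Mayer--Vietoris sequence shows that
restriction is an isomorphism
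$$
H^1(X\setminus\{o\};\F_2)\ \cong\ H^1(U\setminus\{o\};\F_2).
$$
Let $\xi$ be the nonzero class in $H^1(K;\F_2)$, and let $\zeta$ be the class on
$X\setminus\{o\}$ that restricts to $\nu^*\xi$. Let $Z$ be the double cover
classified by $\zeta$.

Write $\Omega(L_0)=\Omega(K_0)\times\R$, where the second factor is the axis of
$c$. The set
$$
V:=X\cap\Omega(L_0)=\{(x,-\chi(x))\mid x\in\Omega(K_0)\}
$$
is homeomorphic to the CAT(0) cube complex $\Omega(K_0)$. Define
$q:V\setminus\{o\}\ra K_0$ by taking the initial direction of the geodesic in
$\Omega(K_0)$ from $o$ to $x$, and then taking normalized absolute values of its
coordinates. The map $q$ is continuous and agrees with $\nu$ near $o$. Since $V$
is contractible, a class in $H^1(V\setminus\{o\};\F_2)$ is again determined by
its restriction to a punctured neighborhood of $o$. Hence $\zeta$ restricts to
$q^*(\xi|_{K_0})$ on $V\setminus\{o\}$. We may thus identify the part of $Z$
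over $V\setminus\{o\}$ with the pullback of $\widehat K_0$ by $q$. Let $\hat q$
be its projection to $\widehat K_0$.

\smallskip

\noindent{\em The cycles.}
Let $x=\sum x_uu$ be a point of $K$, and let $\tau>0$. Write $x^{-\tau}$ for the
point with coordinates $-\tau x_u$ in the flat through $o$ spanned by the
vertices in the support of $x$. Then $\chi(x^{-\tau})=-\tau$. For each integer
$n\ge1$ define
$$
j_n:K\ra X\setminus\{o\},\qquad j_n(x):=c^n\cdot x^{-n}.
$$
The image of $j_n$ lies in the subcomplex $c^n\,\Omega(K)$. Define also
$$
J:K_0\times[1,\infty)\ra V\setminus\{o\},\qquad J(x,\tau):=(x^{-\tau},\tau).
$$
We have $J(x,n)=j_n(x)$ and $q(J(x,\tau))=x$ for $x\in K_0$. The second identity
gives a lift $\hat J:\widehat K_0\times[1,\infty)\ra Z$ with
$\hat q(\hat J(\hat x,\tau))=\hat x$. It also shows that $j_n^*\zeta$ and $\xi$
agree on $K_0$, and so by Lemma~\ref{lem:complex} they agree on $K$. Therefore
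$j_n$ lifts to a map of double covers $\hat j_n:\widehat K\ra Z$. Since
$\widehat K_0$ is connected, we can choose $\hat j_n$ to agree with
$\hat J(\cdot,n)$ on $\widehat K_0$.

By Lemma~\ref{lem:complex}, there is a $1$-cycle $\alpha$ in $\widehat K_0$, with
coefficients in $\F_3$, that is nonzero in $H_1(\widehat K_0;\F_3)$ and bounds a
$2$-chain $\beta$ in $\widehat K$. Orient $\alpha\times[n,n+1]$ so that its
boundary is $\alpha\times\{n+1\}-\alpha\times\{n\}$. Then
$$
z_n:=\hat j_n(\beta)+\hat J(\alpha\times[n,n+1])-\hat j_{n+1}(\beta)
$$
is a $2$-cycle in $Z$.

\smallskip

\noindent{\em Independence.}
Since the link of $c$ is $K_0$, the set
$\Pi_n:=\Omega(K_0)\times\{n+\frac12\}$ is a hyperplane of $\Omega(L)$. It
divides $\Omega(L)$ into two half-spaces. Their preimages in $Z$ are closed
subpolyhedra whose intersection is the preimage $\widehat\Pi_n$ of
$\Pi_n\cap X\subset V\setminus\{o\}$. The Mayer--Vietoris boundary map, followed
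by $\hat q$, is a homomorphism
$$
\psi_n:H_2(Z;\F_3)\ra H_1(\widehat\Pi_n;\F_3)\ra H_1(\widehat K_0;\F_3).
$$

The connected subcomplex $c^k\,\Omega(K)$ has no edges labeled $c$, so it lies
on the same side of $\Pi_n$ as the vertex $c^k$. If $k\ne n$, the whole cycle
$z_k$ therefore lies over one side of $\Pi_n$, and $\psi_n(z_k)=0$. The cycle
$z_n$ is cut by $\widehat\Pi_n$ into two chains with common boundary
$\pm\hat J(\alpha\times\{n+\frac12\})$. Hence $\psi_n(z_n)=\pm[\alpha]\ne0$. The
classes of $z_1,z_2,\dots$ are thus linearly independent.
\end{proof}

\subsection{Conclusion}\label{subsec:conclusion}

\begin{theorem}\label{thm:main}
There is an autostackable group $G$ with a finite three-dimensional classifying
space such that, for every $m\ge0$, no group quasi-isometric to the free product
of $G$ with a free group of rank $m$ has a finite complete rewriting system. No
such group is automatic or CAT(0).
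\end{theorem}

\begin{proof}
Let $G=\BB(L)$. It has the three-dimensional model $X$, and it is autostackable
by Proposition~\ref{prop:auto}.

Attach $m$ subdivided circles to $X/G$ at its vertex, and let $X'$ be the
universal cover of the result. This is a model for the free product. It contains
$X$, and the rest of $X'$ consists of contractible subcomplexes, each attached
to $X$ at one vertex. So $X_{\{o\}}$ is a retract of the union of those
components of $X'_{\{o\}}$ that meet it. Pull back the double cover of
Proposition~\ref{prop:cover} by this retraction, and use the trivial double
cover over the other components. The second homology of the resulting cover
contains $H_2(Z;\F_3)$ as a direct summand. Hence $X'$ is not $H_2$-tame.
Theorem~\ref{thm:obstruction} and Proposition~\ref{prop:combable} now give the
two remaining assertions.
\end{proof}

\begin{remark}{\em
The flow of Proposition~\ref{prop:auto} orders the edges of the Cayley graph so
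that each non-tree edge is cancelled by a $2$-cell of bounded size. The proof of
Proposition~\ref{prop:cycles} shows that a rewriting system also orders the
remaining $2$-cells, so that each is cancelled by a $2$-cycle of bounded size.
The group $G$ has the first structure in its strongest, finite state, form. It
does not have the second, although $X$ is contractible and has only finitely
many orbits of cells.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{anick}
D.~J.~Anick, {\em On the homology of associative algebras},
Trans. Amer. Math. Soc. {\bf 296} (1986), 641--659.

\bibitem{bb}
M.~Bestvina and N.~Brady, {\em Morse theory and finiteness properties of
groups}, Invent. Math. {\bf 129} (1997), 445--470.

\bibitem{bodart}
C.~Bodart, {\em Rational cross-sections, bounded generation and orders},
J. Comb. Algebra (2024).

\bibitem{bh}
M.~Brittenham and S.~Hermiller, {\em A uniform model for almost convexity and
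rewriting systems}, J. Group Theory {\bf 18} (2015), 805--828.

\bibitem{bhtame}
M.~Brittenham and S.~Hermiller, {\em Tame filling invariants for groups},
arXiv:1410.2669.

\bibitem{bhh}
M.~Brittenham, S.~Hermiller and D.~Holt, {\em Algorithms and topology of Cayley
graphs for groups}, J. Algebra {\bf 415} (2014), 112--136.

\bibitem{bhj}
M.~Brittenham, S.~Hermiller and A.~Johnson, {\em Homology and closure properties
of autostackable groups}, J. Algebra {\bf 452} (2016), 596--617.

\bibitem{bhs}
M.~Brittenham, S.~Hermiller and T.~Susse, {\em Geometry of the word problem for
3-manifold groups}, J. Algebra {\bf 499} (2018), 111--150.

\bibitem{brown}
K.~S.~Brown, {\em The geometry of rewriting systems: a proof of the
Anick--Groves--Squier theorem}, in Algorithms and classification in
combinatorial group theory, MSRI Publ. {\bf 23}, Springer, 1992, 137--163.

\bibitem{cannon}
J.~W.~Cannon, {\em Almost convex groups}, Geom. Dedicata {\bf 22} (1987),
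197--210.

\bibitem{echlpt}
D.~B.~A.~Epstein, J.~W.~Cannon, D.~F.~Holt, S.~V.~F.~Levy, M.~S.~Paterson and
W.~P.~Thurston, {\em Word processing in groups}, Jones and Bartlett, 1992.

\bibitem{gl}
R.~D.~Gray and M.~Linton, {\em Finite complete rewriting systems for graphs of
free groups with applications to free-by-cyclic, one-relator, and three-manifold
groups}, arXiv:2607.07496.

\bibitem{groves}
J.~R.~J.~Groves, {\em Rewriting systems and homology of groups}, in
Groups---Canberra 1989, Lecture Notes in Math. {\bf 1456}, Springer, 1990,
114--141.

\bibitem{guilbault}
C.~R.~Guilbault, {\em Weak $\mathcal Z$-structures for some classes of groups},
Algebr. Geom. Topol. {\bf 14} (2014), 1123--1152.

\bibitem{hmp}
S.~Hermiller and C.~Mart\'inez-P\'erez, {\em HNN extensions and stackable
groups}, arXiv:1605.06145.

\bibitem{hm95}
S.~Hermiller and J.~Meier, {\em Algorithms and geometry for graph products of
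groups}, J. Algebra {\bf 171} (1995), 230--257.

\bibitem{hm97}
S.~Hermiller and J.~Meier, {\em Tame combings, almost convexity and rewriting
systems for groups}, Math. Z. {\bf 225} (1997), 263--276.

\bibitem{ls}
R.~C.~Lyndon and P.~E.~Schupp, {\em Combinatorial group theory}, Springer, 1977.

\bibitem{mt}
M.~L.~Mihalik and S.~T.~Tschantz, {\em Tame combings of groups},
Trans. Amer. Math. Soc. {\bf 349} (1997), 4251--4264.

\bibitem{rta}
F.~Otto, Problem 91, The RTA list of open problems, 1998.

\bibitem{sims}
C.~C.~Sims, {\em Computation with finitely presented groups},
Cambridge University Press, 1994.

\bibitem{squier}
C.~C.~Squier, {\em Word problems and a homological finiteness condition for
monoids}, J. Pure Appl. Algebra {\bf 49} (1987), 201--217.

\end{thebibliography}

\end{document}
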